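# A short proof of the optimal MISE for wavelet trend estimation under long-range dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beran and Shumeyko (2012) derived the optimal rate, constant and resolution level for wavelet estimation of a trend observed with long-memory Gaussian errors. We give a short, self-contained proof. A two-scale identity reduces the optimization to choosing the smaller of two costs at each level, and the lower bound over all thresholds follows from the sign of the empirical coefficients at one level. The identity also shows that the two cases in the original theorems must be replaced by a single case of equality. We treat that case, including the contribution of the end points.

**Keywords:** long-range dependence; mean integrated squared error; thresholding; trend estimation; wavelets.

## 1. Introduction

A trend $g$ on $[0,1]$ is to be recovered from the observations

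$$Y_i=g(t_i)+\xi_i,\qquad t_i=i/n,\quad i=1,\dots,n. \tag{1}$$

The errors form a centered stationary Gaussian sequence whose covariances satisfy

$$\gamma(k)=E(\xi_i\xi_{i+k})\sim C_\gamma|k|^{-\alpha}\qquad(|k|\to\infty), \tag{2}$$

with $0<\alpha<1$ and $C_\gamma>0$.

Kernel estimators in this model were analyzed by Hall and Hart [7], and minimax wavelet estimators by Wang [13] and Johnstone and Silverman [9]. For a fixed piecewise smooth trend, Li and Xiao [10] expanded the mean integrated squared error (MISE), in the manner of Hall and Patil [8]. Beran and Shumeyko [2] then optimized over the tuning parameters. Their three theorems give the optimal order, the optimal levels and constant without thresholding, and an extension to piecewise smooth trends by thresholding. See also Shumeyko [12], the monograph [1] and, for recent non-asymptotic bounds for piecewise polynomials, Caron Parte *et al.* [3].

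Our aim is a short proof of these results. First, dominated convergence gives the cost of estimating a resolution level and the cost of omitting it. Second, a two-scale identity shows that the father wavelets cost as much as all coarser levels of mother wavelets together. The optimum is therefore the sum over levels of the smaller cost, which consists of two geometric series. Third, thresholding never reverses a sign, and at the critical level the empirical coefficients have the wrong sign with probability bounded away from zero. This observation replaces the longest argument in [2], the analysis of the thresholding risk in its Lemma 6. No result of [2] or [10] is used.

Theorem 1 of [2] is proved here as stated, and for a larger class of trends. Theorems 2 and 3 of [2] distinguish two strict inequalities between certain constants. These constants turn out to be always equal, so the printed statements hold vacuously. We prove the conclusions of both cases in the case that does occur. This requires a boundary term in Theorem 2 and a different upper restriction on the thresholds in Theorem 3. Examples show that the formulas fail without such changes.

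Several ingredients are borrowed. The optimal levels and constants are those of [2]. Separating the few coefficients that meet a singularity from the others is the method of [8, 10]. Taking the smaller of variance and squared bias is the ideal-risk principle of Donoho and Johnstone [6], and the inequality (18) for hard thresholding is standard. The two-scale identity is the usual splitting of a multiresolution space (Daubechies [5]), which also underlies the decomposition of variance by scale (Percival [11]).

Section 2 fixes the notation, and Section 3 states the theorems and compares them with [2]. Section 4 contains the examples and Section 5 some final comments. All theorems are proved in the Appendix.

## 2. Basic definitions

Let the father and mother wavelets $\phi,\psi$ be real functions vanishing outside $[0,N]$, where $N\in\mathbb N$. For $f\in\{\phi,\psi\}$ put

$$h_m=N^{-1}2^{-m},\qquad f_{mk}(t)=h_m^{-1/2}f(t/h_m-k).$$

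Our level $m$ is $J+j$ in the notation of [2]. We assume that, for each $J\ge0$, the functions $\phi_{Jk},\psi_{mk}$ ($m\ge J$, $k\in\mathbb Z$) form an orthonormal basis of $L^2(\mathbb R)$. For some $r\ge1$, we assume

$$\int t^i\psi(t)\,dt=0\quad(0\le i<r),\qquad \nu_r=\int t^r\psi(t)\,dt\ne0. \tag{3}$$

Finally, $\phi$ and $\psi$ are bounded, and uniformly Hölder continuous with exponent $1/2$ on each open interval of a finite partition of $[0,N]$. This covers both regularity assumptions allowed in [2].

For the trend, we assume that there are points $0=a_0<\dots<a_p=1$ such that $g$ has a bounded continuous $r$th derivative on each $(a_{i-1},a_i)$, and that

$$B=\Big(\frac{\nu_r}{r!}\Big)^2\int_0^1 g^{(r)}(t)^2\,dt>0. \tag{4}$$

In particular, $g$ and $g'$ are bounded. If $g\in C^r[0,1]$, we take $p=1$. Outside $[0,1]$ we set $g=0$.

Only the indices $-N<k<1/h_m$ are needed. We call such an index *singular* at level $m$ if the interval $(kh_m,(k+N)h_m)$ contains one of $a_0,\dots,a_p$, and *regular* otherwise. Each level has at most $N(p+1)$ singular indices and $h_m^{-1}+O(1)$ regular ones.

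The coefficients of $g$ and their empirical versions are

$$s_{mk}=\int g\,\phi_{mk},\quad d_{mk}=\int g\,\psi_{mk},\quad \hat s_{mk}=\frac1n\sum_{i=1}^nY_i\phi_{mk}(t_i),\quad \hat d_{mk}=\frac1n\sum_{i=1}^nY_i\psi_{mk}(t_i).$$

The estimator is

$$\hat g=\sum_k\hat s_{Jk}\phi_{Jk}+\sum_{m=J}^{J+q}\sum_k\hat d_{mk}\,I(|\hat d_{mk}|>\delta_m)\,\psi_{mk}, \tag{5}$$

and its risk is $\mathrm{MISE}=E\int_0^1(\hat g-g)^2$. The parameters $J\ge0$, $q\ge-1$ and $\delta_m\in[0,\infty]$ may depend on $n$. The value $q=-1$ means that only father wavelets are used. As in [2], $2^J=o(n)$ throughout.

## 3. Main results

The assumptions of Sections 1 and 2 are in force in all statements. The first theorem identifies the best possible order.

**Theorem 1.** *There is $c>0$ such that every choice of $J$, $q$ and $\{\delta_m\}$ satisfies*

$$\mathrm{MISE}\ge c\,n^{-2r\alpha/(2r+\alpha)}$$

*for all large $n$. Some choice achieves $\mathrm{MISE}=O(n^{-2r\alpha/(2r+\alpha)})$.*

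The exact results involve the constants

$$C_f^2=C_\gamma\iint|x-y|^{-\alpha}f(x)f(y)\,dx\,dy,\qquad f\in\{\phi,\psi\}.$$

Lemma 1 in the Appendix shows that they always satisfy

$$(2^\alpha-1)\,C_\phi^2=C_\psi^2>0. \tag{6}$$

Define

$$x_n=\frac{\alpha\log_2n+\log_2(B/C_\psi^2)}{2r+\alpha}-\log_2N,\qquad m^*=\lfloor x_n\rfloor,\qquad \Delta_n=x_n-m^*,$$

$$w_n=(C_\psi^2)^{2r/(2r+\alpha)}B^{\alpha/(2r+\alpha)}\,n^{-2r\alpha/(2r+\alpha)},$$

$$R_n^*=\Big(\frac{2^{2r\Delta_n}}{2^{2r}-1}+\frac{2^{\alpha(1-\Delta_n)}}{2^\alpha-1}\Big)w_n. \tag{7}$$

For an integer $L\geq 0$, let

$$R_n(L)=C_\phi^2(nh_L)^{-\alpha}+\frac{Bh_L^{2r}}{1-2^{-2r}},\qquad \beta_L=\int_0^1\Big(\sum_{m\ge L}\ \sum_{k\text{ singular}}d_{mk}\psi_{mk}(t)\Big)^2dt.$$

For $g\in C^r[0,1]$, the term $\beta_L$ depends only on the values of $g$ within distance $2^{-L}$ of the end points.

**Theorem 2.** *Let $g\in C^r[0,1]$, let all thresholds be zero, and put $L=J+q+1$.*

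*(i) If $L\to\infty$ and $2^L=o(n)$, then*

$$\mathrm{MISE}=(1+o(1))\,\big(R_n(L)+\beta_L\big).$$

*(ii) The minimum of $R_n(L)$ is $R_n^*$. It is attained at $L=m^*+1$, also at $L=m^*$ if $\Delta_n=0$, and nowhere else. Moreover, every choice of $J$ and $q$ satisfies $\mathrm{MISE}\ge(1+o(1))R_n^*$.*

*(iii) If $N=1$, or if $g^{(i)}(0)=g^{(i)}(1)=0$ for $0\le i<r$, then $\beta_L=O(h_L^{2r+1})$. Consequently, every choice*

$$0\le J\le m^*+1,\qquad q=m^*-J$$

*is asymptotically optimal, with $\mathrm{MISE}=(1+o(1))R_n^*$. If $\Delta_n=0$, so is every choice with $J+q=m^*-1$.*

Adding thresholded levels gives the value $R_n^*$ with no condition at the end points, even if $g$ has jumps. Put

$$\tau_m^2=n^{-\alpha}h_m^{1-\alpha}.$$

**Theorem 3.** *Let $0\le J\le m^*+1$, $q=\lfloor\log_2n\rfloor-J$, and $\delta_m=0$ for $m\le m^*$. Suppose that, for some fixed $c_0>0$,*

$$\delta_m\ge c_0\tau_m\ln n\qquad(m^*<m\le\log_2n), \tag{8}$$

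*and that*

$$\sum_{m^*<m\le\log_2n}\min(\delta_m^2,h_m)=o(w_n). \tag{9}$$

*Then $\mathrm{MISE}=(1+o(1))R_n^*$. Condition (9) holds, in particular, when equality holds in (8).*

**Remark 1.** Cases (i) and (ii) of Theorems 2 and 3 in [2] assume $(2^\alpha-1)C_\phi^2>C_\psi^2$ and $(2^\alpha-1)C_\phi^2<C_\psi^2$, respectively. By (6), neither occurs. Also by (6), the constants given for the two cases coincide: both leading terms, written there with $A_1A_2$ and $A_3A_2$, equal $R_n^*$. (The integral of $(g^{(r)})^2$ in the constant $C^*$ of [2] is to be taken over $[0,1]$, as in the proof there.)

The choice in their case (i) is $2^J=o(n^{\alpha/(2r+\alpha)})$ with $q^*=m^*-J$. The choice in their case (ii) is $J^*=m^*+1$. Theorems 2 and 3 above contain both, and every $J$ in between.

**Remark 2.** The proof in [2] applies Taylor's formula also to wavelets that straddle $0$ or $1$, where the extension of $g$ by zero need not be smooth. The term $\beta_L$ is what this omits. It can dominate the MISE (Example 1).

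**Remark 3.** Theorem 3 of [2] imposes (8) with $c_0^2=4eC_\psi^2$, together with $2^{(2r+1)m}\delta_m^2\to\infty$ and $2^m\delta_m^2\to0$. The first of these two limits follows from (8). The second contradicts (8) at the top level, where (8) gives $2^m\delta_m^2\ge c(\ln n)^2$. Imposing it only for $m\le(1-\varepsilon)\log_2n$ is not sufficient (Example 2). Condition (9) takes its place, and it covers the thresholds used in the simulations of [2].

## 4. Examples

The two examples explain the form of the statements. They are not used in the proofs.

**Example 1 (end points).** Let $\phi$ be continuous on $\mathbb R$, and let $g\in C^r[0,1]$ be nonconstant and equal to $1$ near both end points. For large $m$, its singular coefficients are those of the indicator $\chi$ of $[0,1]$.

The regular mother wavelet coefficients of $\chi$ vanish. The squares of the singular ones at level $m$ sum to $\kappa h_m$, where $\kappa=2\sum_{l=1}^{N-1}(\int_0^l\psi)^2$. We have $\kappa>0$, since otherwise $\chi$ would be a finite combination of the continuous functions $\phi_{0k}$.

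For large $L$, the function $u$ that is squared in the definition of $\beta_L$ is thus an orthogonal projection of $\chi$. Hence

$$\int_0^1u=\int_{\mathbb R}u^2=2\kappa h_L.$$

Inside $[0,1]$, $u$ is supported on two intervals of length $Nh_L$, so the Cauchy–Schwarz inequality gives $\beta_L\ge2\kappa^2h_L/N$. Every estimator in Theorem 2(i) therefore has

$$\mathrm{MISE}\ge c\big(h_L+(nh_L)^{-\alpha}\big)\ge c'\,n^{-\alpha/(1+\alpha)},$$

which is of larger order than $R_n^*$.

**Example 2 (large thresholds).** Take the Haar basis, so that $N=r=1$. Let $g(t)=t+I(t>a)$ with $a=\sum_{l\ge1}2^{-l^2}$. For $m>m^*$ put

$$\delta_m^2=\max\{h_m/\ln n,\ (c_0\tau_m\ln n)^2\}.$$

Then (8) holds, and $2^m\delta_m^2\to0$ uniformly for $m\le(1-\varepsilon)\log_2n$.

Let $n\to\infty$ through values for which $m:=m^*+1$ has the form $l^2-l$. The fractional part of $2^ma$ is asymptotic to $2^{-l}$, so the wavelet at level $m$ that straddles $a$ has $d_{mk}^2\sim4^{-l}h_m$. Since $\ln n\asymp l^2$ and $\tau_m^2\asymp h_m^3$, we have $d_{mk}^2+\tau_m^2=o(\delta_m^2)$. By Lemma 2, this coefficient is discarded with probability tending to one. Hence $\mathrm{MISE}\ge(1+o(1))4^{-l}h_m$, which is of larger order than $h_m^2\asymp R_n^*$.

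## 5. Concluding remarks

Without thresholding, the leading term of the MISE depends on $J$ and $q$ only through $J+q$. There is thus one parameter to choose, and its optimal value is the last level at which estimating is no more costly than omitting.

The proof of Theorem 2 uses only the second moments of the errors. The lower bound in Theorem 1 uses only that thresholding does not reverse signs, so it also holds for soft, blockwise and data-dependent thresholds. We have not treated wavelets adapted to the interval (Cohen *et al.* [4]), or the best constant over all thresholds.

## Appendix: Proofs

The letters $c,C$ denote positive constants that do not depend on $n$, $m$ or $k$. For a basis function $f_{mk}$, we write $\theta$ for the coefficient of $g$, $\hat\theta$ for its empirical version, and $\tilde\theta$ for the coefficient of $\hat g$. Thus $\tilde\theta$ is either $\hat\theta$ or $0$.

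Expand $\hat g-g$ in the basis of level $J$. Regular basis functions vanish outside $[0,1]$, so on $[0,1]$ they still have norm one and are orthogonal to all other basis functions. Therefore

$$\mathrm{MISE}=\Lambda_{\rm reg}+\Lambda_{\rm sing},\qquad \Lambda_{\rm reg}=\sum_{\text{regular}}E(\tilde\theta-\theta)^2, \tag{10}$$

where

$$\Lambda_{\rm sing}=E\int_0^1\Big(\sum_{\text{singular}}(\tilde\theta-\theta)f_{mk}\Big)^2\le\sum_{\text{singular}}E(\tilde\theta-\theta)^2. \tag{11}$$

**Lemma 1.** *Relation (6) holds.*

*Proof.* Put $K_f(x,y)=\sum_{k\in\mathbb Z}f(x-k)f(y-k)$. The orthonormal systems $\{\phi_{1k}\}$ and $\{\phi_{0k},\psi_{0k}\}$ span the same space, namely the orthogonal complement of $\{\psi_{mk}:m\ge1\}$. Their projection kernels therefore agree:

$$2K_\phi(2x,2y)=K_\phi(x,y)+K_\psi(x,y)\qquad\text{a.e.}$$

Multiply by $C_\gamma|x-y|^{-\alpha}$ and integrate over $0\le x\le1$, $y\in\mathbb R$. The kernels are bounded and vanish for $|x-y|>N$, so the integrals converge. Shifting both variables by $k$ in the $k$th term shows that $K_f$ contributes $C_f^2$. On the left, the substitution $(x,y)\mapsto(2x,2y)$ gives $2^\alpha C_\phi^2$. Hence $2^\alpha C_\phi^2=C_\phi^2+C_\psi^2$.

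Positivity holds because $|x|^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty u^{\alpha-1}e^{-u|x|}\,du$ and $e^{-u|x|}$ has a strictly positive Fourier transform. ∎

**Lemma 2.** *For $f\in\{\phi,\psi\}$, $2^m\le n$ and all $k$, we have $E(\hat\theta-\theta)^2\le C\tau_m^2$. If $2^m/n\to0$, then, uniformly over regular $k$,*

$$\operatorname{Var}\hat\theta=(C_f^2+o(1))\tau_m^2,\qquad (E\hat\theta-\theta)^2=o(\tau_m^2).$$

*Proof.* Write $h=h_m$, $M=nh\ge1/N$ and $t^+=\lceil nt\rceil/n$. Then

$$E\hat\theta-\theta=\int_0^1\big[(gf_{mk})(t^+)-(gf_{mk})(t)\big]\,dt.$$

A bounded number of the cells $[t_i-1/n,t_i]$ contain a break point of $g$ or $f_{mk}$, and each of these contributes $O(h^{-1/2}/n)$. On the other cells the integrand is $O(h^{-1/2}M^{-1/2})$ by the Hölder condition, and it vanishes outside a set of length $Nh$. Thus

$$(E\hat\theta-\theta)^2\le C/n=CM^{\alpha-1}\tau_m^2,$$

which proves the assertions about the bias.

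Next,

$$\operatorname{Var}\hat\theta=\int_0^1\!\!\int_0^1\gamma(l)f_{mk}(s^+)f_{mk}(t^+)\,ds\,dt,\qquad l=n(s^+-t^+).$$

Substitute $s=h(k+x)$ and $t=h(k+y)$, and put $x^+=s^+/h-k$ and $y^+=t^+/h-k$. This gives

$$\tau_m^{-2}\operatorname{Var}\hat\theta=\iint M^\alpha\gamma(l)f(x^+)f(y^+)\,dx\,dy,$$

where $x^+-x$ and $y^+-y$ lie in $[0,1/M)$ and $|l-M(x-y)|<1$. By (2), $|\gamma(l)|\le C(1+|l|)^{-\alpha}$. The integrand is therefore bounded by $C|x-y|^{-\alpha}$, and it vanishes outside $[-N,N]^2$. This proves $\operatorname{Var}\hat\theta\le C\tau_m^2$.

For regular $k$, the domain of integration contains $[0,N]^2$. Along any sequence of triples $(n,m,k)$ with $k$ regular and $M\to\infty$, the integrand tends almost everywhere to $C_\gamma|x-y|^{-\alpha}f(x)f(y)$. Dominated convergence gives the limit $C_f^2$. Since the sequence was arbitrary, the convergence is uniform. ∎

**Lemma 3.** *We have $d_{mk}^2\le Ch_m$ for all $k$, and $d_{mk}^2\le Ch_m^{2r+1}$ for regular $k$. As $m\to\infty$,*

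$$D_m:=\sum_{k\text{ regular}}d_{mk}^2=(B+o(1))h_m^{2r}.$$

*Proof.* With $h=h_m$, we have $d_{mk}=h^{1/2}\int_0^Ng(h(k+y))\psi(y)\,dy$, which gives the first bound.

For regular $k$ and $kh<t<(k+1)h$, put $G_m(t)=h^{-r-1/2}d_{mk}$, and let $G_m=0$ elsewhere. Taylor's formula at $t$ and (3) give, for these $t$,

$$\Big|G_m(t)-\frac{\nu_r}{r!}g^{(r)}(t)\Big|\le C\sup_{kh<s<(k+N)h}|g^{(r)}(s)-g^{(r)}(t)|.$$

Thus $G_m$ is uniformly bounded, which is the second bound, and $G_m\to\nu_rg^{(r)}/r!$ almost everywhere on $[0,1]$. By bounded convergence, $h^{-2r}D_m=\int_0^1G_m^2\to B$. ∎

We now restate the lemmas in terms of costs per level. For all $m\in\mathbb Z$ define

$$v_m=C_\psi^2(nh_m)^{-\alpha}=w_n2^{\alpha(m-x_n)},\qquad b_m=Bh_m^{2r}=w_n2^{-2r(m-x_n)}. \tag{12}$$

Lemma 1 says that $\sum_{m<L}v_m=C_\phi^2(nh_L)^{-\alpha}$. Also, $v_m\le b_m$ exactly when $m\le m^*$. Summing geometric series, we obtain

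$$R_n(L)=\sum_{m<L}v_m+\sum_{m\ge L}b_m\ \ge\ \sum_{m\in\mathbb Z}\min(v_m,b_m)=R_n(m^*+1)=R_n^*\asymp w_n. \tag{13}$$

Let $V_m(f)$ be the sum of $E(\hat\theta-\theta)^2$ over the regular functions $f_{mk}$ at level $m$. There are $h_m^{-1}+O(1)$ of them. So Lemmas 2 and 3 give

$$V_J(\phi)=(1+o(1))\sum_{m<J}v_m+O(\tau_J^2),\quad V_m(\psi)=(1+o(1))v_m+O(\tau_m^2),\quad D_m=(1+o(1))b_m. \tag{14}$$

The second relation is uniform over any range of levels on which $2^m=o(n)$, and the third holds as $m\to\infty$. The remainders are negligible, since

$$\sum_{m\ge0}\tau_m^2=O(n^{-\alpha})=o(w_n). \tag{15}$$

In particular, if $J\le L$, $L\to\infty$ and $2^L=o(n)$, then

$$V_J(\phi)+\sum_{m=J}^{L-1}V_m(\psi)+\sum_{m\ge L}D_m=(1+o(1))R_n(L). \tag{16}$$

Finally, for $m\ge m^*$ we have $b_m\le Cv_m$, that is, $h_m^{2r+1}\le C\tau_m^2$. Lemmas 2 and 3 then give

$$|E\hat d_{mk}|\le C\tau_m\qquad(k\text{ regular},\ m^*\le m\le\log_2n). \tag{17}$$

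**Proof of Theorem 1.** If $J>m^*$, then (10), (14) and (15) give $\mathrm{MISE}\ge V_J(\phi)\ge cw_n$.

If $J\le m^*$, consider a regular mother wavelet at level $m^*$. By (17) and Lemma 2, the Gaussian variable $\hat\theta$ has mean $O(\tau_{m^*})$ and standard deviation at least $c\tau_{m^*}$. Hence $P(\hat\theta\,\theta\le0)\ge p_0$ for a constant $p_0>0$. On this event $|\tilde\theta-\theta|\ge|\theta|$, whether $\tilde\theta$ equals $\hat\theta$ or $0$. So, for all $q$ and all thresholds,

$$\mathrm{MISE}\ge p_0D_{m^*}\ge cw_n.$$

The upper bound is provided by Theorem 3, proved below, with equality in (8). ∎

**Proof of Theorem 2.** (i) Here $\Lambda_{\rm reg}$ is the left-hand side of (16). In $\Lambda_{\rm sing}$, the omitted coefficients give the function in the definition of $\beta_L$. The estimated coefficients have total mean squared error $O(n^{-\alpha})$, by Lemma 2 and (15). The triangle inequality yields

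$$\Lambda_{\rm sing}^{1/2}=\beta_L^{1/2}+O(n^{-\alpha/2}).$$

Since $n^{-\alpha}=o(R_n(L))$ by (13) and (15), assertion (i) follows from (10).

(ii) Equality holds in (13) exactly when the smaller cost is chosen at every level. The costs $v_m$ and $b_m$ tie only if $m=x_n$. This identifies the minimizers.

Now let $J$ and $q$ be arbitrary, and let $W$ be the set of levels with $|m-x_n|\le\sqrt{\ln n}$. The relations (14) hold uniformly on $W$. A level $m\in W$ with $m\ge J$ contributes either $V_m(\psi)$ or $D_m$ to $\Lambda_{\rm reg}$. The levels $m\in W$ with $m<J$ are accounted for by $V_J(\phi)$. Therefore, by (12), (13) and (15),

$$\mathrm{MISE}\ge(1+o(1))\sum_{m\in W}\min(v_m,b_m)-o(w_n)=(1+o(1))R_n^*.$$

(iii) If $N=1$, no index is singular and $\beta_L=0$. Under the other condition, $|g|\le Ch_m^r$ on the support of each singular $\psi_{mk}$. Then $d_{mk}^2\le Ch_m^{2r+1}$, and so $\beta_L=O(h_L^{2r+1})=o(R_n(L))$. Now apply (i) and (ii). ∎

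**Proof of Theorem 3.** Consider first a regular mother wavelet with $m^*<m\le\log_2n$. By (17) and Lemma 2, $Z=\hat\theta/\tau_m$ is Gaussian with bounded mean and variance. Hence (8) gives

$$E\tilde\theta^2\le\tau_m^2\,E\big[Z^2I(|Z|>c_0\ln n)\big]\le Ce^{-c(\ln n)^2}.$$

There are $O(n)$ such coefficients, so these expectations sum to $o(w_n)$. By the triangle inequality, replacing all of these $\tilde\theta$ by zero changes $\Lambda_{\rm reg}^{1/2}$ by $o(w_n^{1/2})$. After the replacement, $\Lambda_{\rm reg}$ is the left-hand side of (16) with $L=m^*+1$. Thus $\Lambda_{\rm reg}=(1+o(1))R_n^*$.

For the singular coefficients we use the inequality

$$|\tilde\theta-\theta|\le|\hat\theta-\theta|+\min(\delta,|\theta|), \tag{18}$$

valid for hard thresholding at any $\delta\geq 0$. It is clear if $\hat\theta$ is kept. Otherwise the left-hand side is $|\theta|$, and $|\theta|\le|\hat\theta-\theta|+\delta$.

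Each level has a bounded number of singular indices. So (11), (18) and Lemmas 2 and 3 give

$$\Lambda_{\rm sing}\le C\Big(\sum_{m\ge0}\tau_m^2+\sum_{m^*<m\le\log_2n}\min(\delta_m^2,h_m)+\sum_{m>\log_2n}h_m\Big).$$

The three sums are $o(w_n)$, by (15), by (9), and because the last is $O(1/n)$. With (10), this proves the formula for the MISE.

Finally, if equality holds in (8), then the sum in (9) is at most $C(\ln n)^2\tau_{m^*}^2\le C(\ln n)^2h_{m^*}w_n=o(w_n)$. ∎
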